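\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthma}{Main Theorem A}
\newtheorem*{mainthmb}{Main Theorem B}
\newtheorem*{mainthmc}{Main Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{theorem}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\myR}{\mathbf{R}}
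\newcommand{\Cech}{\check{C}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{The absolute integral closure detects regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m,k)$ be a Noetherian local domain with absolute integral closure $R^+$. We prove that $R$ is regular as soon as $\Tor_i^R(R^+,k)=0$ for one $i\geq 1$. This answers a question of Bhatt, Iyengar and Ma, whose main open case was equal characteristic zero. In residue characteristic $p>0$, the same conclusion holds for every perfectoid $R$-algebra with nonzero closed fibre. When $R$ is excellent, normal, of positive dimension and contains $\Q$, we obtain the stronger result that every reflexive module is a direct summand of $R^+$.
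\end{abstract}

\maketitle

\section{Introduction}

The absolute integral closure $R^+$ of a domain $R$ is its integral closure in an algebraic closure of its fraction field. Our subject is an analogue for $R^+$ of Kunz's characterization of regular rings \cite{Kunz}.

\begin{mainthma}[Corollary \ref{cor:charp}, Theorem \ref{thm:char0}]
Let $(R,\m,k)$ be a Noetherian local domain and let $i\geq 1$.
\begin{enumerate}[\rm(a)]
\item If $\Tor_i^R(R^+,k)=0$, then $R$ is regular.
\item If $\Q\subseteq R$, then $\Tor_i^R(R^+,k)=0$ if and only if $R$ is regular and $i\geq \dim R-1$.
\end{enumerate}
\end{mainthma}

Bhatt, Iyengar and Ma asked whether (a) holds \cite[Section 4]{BIM}. The principal cases known before are the following.
\begin{enumerate}
\item For excellent rings of characteristic $p$ it is a theorem of Aberbach and Li \cite{AL}, following work of Schoutens \cite{Schoutens} and Aberbach \cite{Aberbach} on $i=1$.
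\item For excellent rings of mixed characteristic it is proved in \cite{BIM} when $\dim R\leq 3$. Bhatt's theorem that $R^+/p$ is Cohen--Macaulay \cite{Bhatt} removes the bound on the dimension.
\item In equal characteristic zero, Patankar proved it for $\mathbb{N}$-graded rings of dimension two \cite{Patankar}. See \cite{AM,AP} for more recent work around this case.
\end{enumerate}
Thus the main new case is that of rings containing $\Q$. Here there is no Frobenius, and $R^+$ need not be Cohen--Macaulay. Ma and Schwede have given a different Kunz-type criterion in characteristic zero, which uses derived pushforwards from regular alterations \cite{MS}. Our proof of Theorem A uses neither excellence nor resolution of singularities.

In residue characteristic $p$ we do not use the Cohen--Macaulay property of $R^+$ either, and so the argument applies to many other algebras.

\begin{mainthmb}[Theorem \ref{thm:perfectoid}]
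Let $(R,\m,k)$ be a Noetherian local ring of residue characteristic $p>0$. Let $T$ be a perfect or perfectoid $R$-algebra with $\m T\neq T$. If $\Tor_i^R(T,k)=0$ for one $i\geq1$, then $R$ is regular.
\end{mainthmb}

For general $T$, this conclusion is obtained in \cite{BIM} from the vanishing of all sufficiently high Tor modules. The rigidity theorem of \cite{CIM} deduces that vanishing from a single one when $i\geq\dim R$. Theorem B places no restriction on $i$.

For normal rings of characteristic zero we can describe all the finitely generated summands of $R^+$. This extends Theorem A from $k$ to all finitely generated modules.

\begin{mainthmc}[Theorem \ref{thm:summands}, Corollary \ref{cor:modules}]
Let $R$ be an excellent normal local domain of positive dimension containing $\Q$, and let $M$ be a finitely generated $R$-module.
\begin{enumerate}[\rm(a)]
\item $M$ is a direct summand of $R^+$ if and only if it is reflexive.
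\item For each $i\geq1$, we have $\Tor_i^R(R^+,M)=0$ if and only if $\pd_R M\leq i+1$.
\end{enumerate}
\end{mainthmc}

By contrast, in characteristic $p$ one such vanishing does not force finite projective dimension (Example \ref{ex:veronese}). We also show that the finite normal extensions of an excellent local domain of any characteristic generate its bounded derived category (Proposition \ref{prop:generation}).

\subsection{Sources of the argument}
Our use of truncated local cohomology parallels the method of Bhatt, Ma and Schwede \cite{BMS}. They truncate a local cohomology complex, pass to a perfect ring, and use the homological properties of its residue field to obtain a complex of $k$-vector spaces. Their truncation is taken where the cohomology ceases to have finite length. We truncate the local cohomology complex of the Matlis dual of $R^+$ at the degree where Tor vanishes. The resulting complex of vector spaces has finite injective dimension, and this forces regularity.

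Two ingredients come from earlier work. The effect of a vanishing Bass number on a minimal injective resolution (Lemma \ref{lem:gap}) is used in \cite{CIM}. The finite homological dimension of reduced quotients of perfect rings (Proposition \ref{prop:finitepd}) goes back to \cite{AH}, see also \cite{BS}, and was first used to test regularity in \cite{BIM}.

In characteristic zero we replace the second ingredient with a resolution of a nonzero $k$-vector space, of length two, by finite sums of direct summands of $R^+$. It comes from two height one primes, in a finite normal extension of $R$, whose sum contracts to $\m$.

\section{Preliminaries}

Rings are commutative with identity. Modules need not be finitely generated, except that reflexive modules always are. Let $(R,\m,k)$ be a Noetherian local ring, let $E$ be the injective hull of $k$, and put $N^\vee=\Hom_R(N,E)$. The functor $(-)^\vee$ is exact and faithful, and for every module $N$ we have
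\[
\Ext^i_R(k,N^\vee)\cong\Tor_i^R(N,k)^\vee .
\]

We write $\Cech(W)$ for the \v{C}ech complex of a module $W$ on a fixed set of generators of $\m$. It represents $\myR\Gamma_\m(W)$. Its canonical truncation $\tau^{<i}\Cech(W)$ is a subcomplex, functorial in $W$. If $W$ is a module over an $R$-algebra $T$, both are complexes of $T$-modules.

For a Noetherian domain $R$, a \emph{finite normal extension} of $R$ means the integral closure $S$ of $R$ in a finite extension of $\Frac R$. The ring $S$ is module-finite over $R$ if $R$ is excellent, or if $R$ is normal of characteristic zero. In general it need not be, but it is a Krull domain by the Mori--Nagata theorem \cite[Theorem 4.10.5]{SH}. We write $v_P$ for the valuation attached to a height one prime $P$ of a Krull domain, and refer to \cite[Section 12]{Matsumura} for the basic theory.

\begin{definition}
An ideal of a Krull domain is \emph{reduced divisorial} if it is an intersection of finitely many height one primes. We include the unit ideal, as the empty intersection.
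\end{definition}

Let $S$ be a normal domain with fraction field $L$, and let $L'/L$ be a finite extension whose degree is invertible in $S$. The normalized trace $\tr=[L':L]^{-1}\operatorname{Tr}_{L'/L}$ retracts the integral closure of $S$ in $L'$ onto $S$. If $\Q\subseteq S$, these maps are compatible as $L'$ grows, so $S$ is a direct summand of $S^+$.

\begin{lemma}
\label{lem:gap}
Let $(R,\m,k)$ be a Noetherian local ring and let $W$ be an $R$-module with $\Ext^i_R(k,W)=0$. Then $H^i_\m(W)=0$, and
\[
\Ext^j_R\big(k,\tau^{<i}\Cech(W)\big)=0\quad\text{for all } j\geq i .
\]
\end{lemma}
\begin{proof}
Let $I^\bullet$ be a minimal injective resolution of $W$. Then $\Gamma_\m(I^j)$ is a direct sum of $\dim_k\Ext^j_R(k,W)$ copies of $E$. Hence $\Gamma_\m(I^i)=0$, which gives $H^i_\m(W)=0$. It also shows that $\tau^{<i}\myR\Gamma_\m(W)$ is represented by
\[
0\to\Gamma_\m(I^0)\to\cdots\to\Gamma_\m(I^{i-1})\to0 ,
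\]
a complex of injective modules in degrees less than $i$.
\end{proof}

We will also need a version for complexes with three terms.

\begin{lemma}
\label{lem:threeterm}
Let $(R,\m,k)$ be a Noetherian local ring and let $W^\bullet=(W^0\to W^1\to W^2)$ be a complex of $R$-modules. Suppose that its only cohomology is a nonzero $k$-vector space $V$ in degree $c$. If there is an $i\geq c$ such that $\Ext^i_R(k,W^a)=0$ for $a=0,1,2$, then $R$ is regular and $\dim R\leq i+1-c$.
\end{lemma}
\begin{proof}
Let $Z$ be the total complex of $\Cech(W^0)\to\Cech(W^1)\to\Cech(W^2)$. It represents $\myR\Gamma_\m(V[-c])\simeq V[-c]$. Let $Y\subseteq Z$ be the total complex of the subcomplexes $\tau^{<i}\Cech(W^a)$. It has a finite filtration with quotients $(\tau^{<i}\Cech(W^a))[-a]$. Using Lemma \ref{lem:gap}, we get
\[
H^j(Y)=0\quad\text{and}\quad\Ext^j_R(k,Y)=0\qquad\text{for } j\geq i+2 .
\]
Since $H^i_\m(W^a)=0$, the corresponding filtration of $Z/Y$ gives $H^j(Z/Y)=0$ for $j\leq i$. For $j\geq i+1$, the outer terms of the exact sequence
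\[
H^j(Z)\to H^j(Z/Y)\to H^{j+1}(Y)
\]
vanish. So $Z/Y$ is acyclic and $Y\simeq V[-c]$. As $k$ is a summand of $V$, we obtain $\Ext^{i+2-c}_R(k,k)=0$. Therefore $\pd_Rk\leq i+1-c$, and the Auslander--Buchsbaum--Serre theorem finishes the proof.
\end{proof}

\section{Positive residue characteristic}

Throughout this section $(R,\m,k)$ is a Noetherian local ring and $k$ has characteristic $p>0$. Perfectoid rings are taken in the sense of \cite[Definition 3.5]{BMorS}; they include the perfect $\F_p$-algebras. We use only the following facts about a perfectoid ring $T$, for which see \cite[Lemma 3.9]{BMorS} and \cite[2.1.2--2.1.3]{CS}.
\begin{enumerate}
\item[$(\ast)$] The ring $T$ is reduced, some unit multiple $\varpi$ of $p$ has a compatible system of $p$-power roots in $T$, and $T/(\varpi^{1/p^\infty})$ is a perfect $\F_p$-algebra.
\end{enumerate}

If $R$ is a domain, then $T=R^+$ also satisfies $(\ast)$, with $\varpi=p$. This is clear if $p=0$ in $R$. Otherwise, Frobenius is surjective on $T/(p^{1/p^\infty})$ because every element of $T$ has a $p$-th root. It is injective because, if $a^p\in p^{1/p^e}T$, then $a/p^{1/p^{e+1}}$ is integral over $T$ and so lies in $T$.

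The next statement is essentially contained in \cite{AH,BS,BIM}. We include the proof since we need projective rather than flat dimension.

\begin{proposition}
\label{prop:finitepd}
If $T$ is an $R$-algebra satisfying $(\ast)$, then $\overline T=T/\sqrt{\m T}$ has finite projective dimension over $T$.
\end{proposition}
\begin{proof}
Let $A$ be a reduced ring and let $x\in A$ have a compatible system of $p$-power roots. Consider the direct system $A\to A\to\cdots$ whose $e$-th map is multiplication by $x^{(p-1)/p^{e+1}}$. The maps $a\mapsto ax^{1/p^e}$ define a surjection from its colimit onto $(x^{1/p^\infty})$. This surjection is injective: if $ax^{1/p^e}=0$, then $ax^{1/p^{e+1}}$ is nilpotent, hence zero, so $a$ dies at the next stage. A sequential colimit of free modules has projective dimension at most one. Thus $\pd_AA/(x^{1/p^\infty})\leq2$.

Write $\m=(x_1,\dots,x_r)$. Put $T_0=T/(\varpi^{1/p^\infty})$ and $T_j=T_{j-1}/(x_j^{1/p^\infty})$. Every $T_j$ is perfect. The kernel of $T\to T_r$ is therefore a radical ideal lying between $\m T$ and $\sqrt{\m T}$, so $T_r=\overline T$. The first paragraph and change of rings give $\pd_T\overline T\leq2r+2$.
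\end{proof}

Main Theorem B is the case $U=T$ of the following result.

\begin{theorem}
\label{thm:perfectoid}
Let $T$ be an $R$-algebra satisfying $(\ast)$, and let $U$ be a $T$-module with $U\neq\sqrt{\m T}\,U$. If $\Tor_i^R(U,k)=0$ for one $i\geq1$, then $R$ is regular.
\end{theorem}
\begin{proof}
The $T$-module $W=U^\vee$ satisfies $\Ext^i_R(k,W)=0$. Put
\[
X=\tau^{<i}\Cech(W),\qquad Y=\myR\Hom_T(\overline T,X).
\]
We make three observations about $Y$.

First, compute $Y$ with an injective resolution of $X$ over $T$. This represents $Y$ by a complex of $\overline T$-modules, and hence by a complex of $k$-vector spaces. So in $D(R)$ the complex $Y$ is the direct sum of its shifted cohomology modules.

Second, $X$ lies in nonnegative degrees, and $H^0(X)=\Gamma_\m(W)$ because $i\geq1$. Thus
\[
H^0(Y)=\Hom_T(\overline T,\Gamma_\m(W))=\Hom_T(\overline T,W)=(\overline T\otimes_TU)^\vee\neq0 .
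\]
It follows that $k$ is a direct summand of $Y$ in $D(R)$.

Third, by Proposition \ref{prop:finitepd} there is a projective resolution $G_\bullet$ of $\overline T$ over $T$ of some finite length $n$. The complex $\Hom_T(G_\bullet,X)$ represents $Y$. It has a finite filtration with quotients $\Hom_T(G_a,X)[-a]$ for $0\leq a\leq n$, and each $\Hom_T(G_a,X)$ is a summand of a product of copies of $X$. Lemma \ref{lem:gap} now gives $\Ext^j_R(k,Y)=0$ for $j\geq i+n$.

We conclude that $\Ext^{i+n}_R(k,k)=0$, so $R$ is regular.
\end{proof}

\begin{corollary}
\label{cor:charp}
Let $(R,\m,k)$ be a Noetherian local domain of residue characteristic $p>0$. If $\Tor_i^R(R^+,k)=0$ for one $i\geq1$, then $R$ is regular.
\end{corollary}
\begin{proof}
We have $\m R^+\neq R^+$ by lying over. Apply Theorem \ref{thm:perfectoid} with $U=T=R^+$.
\end{proof}

\section{Characteristic zero}

We first construct the resolution that replaces Proposition \ref{prop:finitepd}. The geometric model is the cone over $\PP^1\times\PP^{r-1}$. Multiplication of binary forms makes it a finite cover of $\mathbb{A}^{r+1}$, and the cones over two fibres of the first projection are divisors meeting only at the vertex. The following algebraic version holds in every characteristic.

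\begin{proposition}
\label{prop:twoprimes}
Let $R$ be a Noetherian domain and let $\p$ be a nonzero prime. There are a finite normal extension $S$ of $R$ and height one primes $P,Q\subseteq S$, possibly equal, such that $(P+Q)\cap R=\p$.
\end{proposition}
\begin{proof}
If $\height\p=1$, let $S$ be the normalization of $R$ and let $P=Q$ be a prime lying over $\p$. It has height one by incomparability.

Suppose that $\height\p\geq2$. Write $\p=(x_0,\dots,x_r)$ with every $x_j\neq0$. Let $S$ be the integral closure of $R$ in a splitting field $L$ of
\[
f(X)=x_0+x_1X+\cdots+x_rX^r .
\]
By going up, some prime $\n$ of $S$ lying over $\p$ has height at least two.

We claim that $f$ has a root $\theta$ such that neither $\theta$ nor $\theta^{-1}$ lies in $S_\n$. If not, then $f=ch$, where $c\in L^\times$ and $h$ is a product of linear polynomials over $S_\n$, each having a unit coefficient. The reduction of $h$ modulo $\n S_\n$ is nonzero, so $h$ has a unit coefficient. Comparing coefficients gives $\p S_\n=cS_\n$. By incomparability, $\n S_\n$ is minimal over this ideal. But in a Krull domain the primes minimal over a nonzero principal ideal have height one. This contradiction proves the claim.

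The ring $S_\n$ is the intersection of the rings $S_P$ for the height one primes $P\subseteq\n$. Hence there are height one primes $P,Q\subseteq\n$ with
\[
v_P(\theta)<0<v_Q(\theta).
\]
For $0\leq j\leq r+1$, the equation $f(\theta)=0$ gives two expressions for the same element:
\[
b_j:=\sum_{l\geq j}x_l\theta^{\,l-j}=-\sum_{l<j}x_l\theta^{\,l-j}.
\]
Each valuation ring of $L$ contains $\theta$ or $\theta^{-1}$, so these expressions show that $b_j\in S$. (This is a classical observation of Dedekind and Kronecker.) The second expression involves only negative powers of $\theta$, so $b_j\in P$. For $j\leq r$, the element $\theta b_{j+1}=b_j-x_j$ lies in $S$ and has positive value under $v_Q$, so it lies in $Q$. Therefore
\[
x_j=b_j-\theta b_{j+1}\in P+Q .
\]
Thus $\p\subseteq(P+Q)\cap R\subseteq\n\cap R=\p$.
\end{proof}

We will use Proposition \ref{prop:twoprimes} through the exact sequence
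\begin{equation}
\label{eq:resolution}
0\to P\cap Q\to P\oplus Q\to S\to S/(P+Q)\to0 .
\end{equation}
The next lemma, a form of the cyclic covering trick \cite[Section 3]{EV}, realizes its first three terms as summands of a larger normal ring.

\begin{lemma}
\label{lem:cyclic}
Let $S$ be a Krull domain, not a field, in which infinitely many prime numbers are invertible. Let $N_1,\dots,N_m$ be reduced divisorial ideals. Then $N_1\oplus\cdots\oplus N_m$ is a direct summand of the integral closure $S'$ of $S$ in some finite extension of $L=\Frac S$. If $\Q\subseteq S$, it is also a direct summand of $S^+$.
\end{lemma}
\begin{proof}
By the approximation theorem \cite[Theorem 12.6]{Matsumura}, choose $g_l\in L^\times$ with $v_P(g_l)=-1$ for the height one primes $P\supseteq N_l$, and with $v_P(g_l)\geq0$ for all other $P$. If $N_l=S$, require in addition that $v_P(g_l)=1$ for some $P$. Choose distinct prime numbers $n_1,\dots,n_m$, invertible in $S$, such that $n_l>v_P(g_l)$ for all $P$. Let $\gamma_l$ be an $n_l$-th root of $g_l$.

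Some valuation takes the value $\pm1$ on $g_l$, so $[L(\gamma_l):L]=n_l$. Consequently the field $L'=L(\gamma_1,\dots,\gamma_m)$ has degree $n_1\cdots n_m$, with basis the monomials $\prod_l\gamma_l^{a_l}$, $0\leq a_l<n_l$. For $l\neq l'$, the matrix of multiplication by $\gamma_l/\gamma_{l'}$ in this basis has zero diagonal. Hence $\tr(\gamma_l/\gamma_{l'})=0$.

Let $S'$ be the integral closure of $S$ in $L'$. If $a\in N_l$, then $(a\gamma_l)^{n_l}=a^{n_l}g_l\in S$, so $a\gamma_l\in S'$. In the other direction, let $t\in S'$, and extend $v_P$ to an algebraic closure of $L$. Every conjugate of $t/\gamma_l$ has value at least $-v_P(g_l)/n_l$, and therefore so does $\tr(t/\gamma_l)$. This bound is positive if $P\supseteq N_l$ and is greater than $-1$ otherwise. Since $v_P$ takes integer values on $L^\times$, we get $\tr(t/\gamma_l)\in N_l$. We have defined $S$-linear maps
\[
\bigoplus_lN_l\to S'\to\bigoplus_lN_l,\qquad (a_l)_l\mapsto\sum_la_l\gamma_l,\qquad t\mapsto\big(\tr(t/\gamma_l)\big)_l ,
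\]
whose composite is the identity. If $\Q\subseteq S$, then $S'$ is in turn a summand of $S^+$.
\end{proof}

We can now complete the proof of Main Theorem A. The same argument treats Ext.

\begin{theorem}
\label{thm:char0}
Let $(R,\m,k)$ be a Noetherian local domain of dimension $d$ containing $\Q$.
\begin{enumerate}[\rm(a)]
\item For $i\geq1$, we have $\Tor_i^R(R^+,k)=0$ if and only if $R$ is regular and $i\geq d-1$.
\item For $i\geq2$, we have $\Ext^i_R(k,R^+)=0$ if and only if $R$ is regular and $i\geq d+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Both statements are clear for a field, so let $d\geq1$. Apply Proposition \ref{prop:twoprimes} to $\p=\m$. Then $V=S/(P+Q)$ is a nonzero $k$-vector space. By Lemma \ref{lem:cyclic}, each of $S$, $P\oplus Q$ and $P\cap Q$ is a direct summand of $S^+=R^+$.

Suppose that $\Tor_i^R(R^+,k)=0$. Then $\Ext^i_R(k,-)$ vanishes on every term of
\[
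S^\vee\to(P\oplus Q)^\vee\to(P\cap Q)^\vee .
\]
By \eqref{eq:resolution}, the only cohomology of this complex is $V^\vee$, in degree zero. Lemma \ref{lem:threeterm} with $c=0$ shows that $R$ is regular and $d\leq i+1$.

Suppose instead that $\Ext^i_R(k,R^+)=0$ with $i\geq2$. Apply Lemma \ref{lem:threeterm} with $c=2$ to the complex $P\cap Q\to P\oplus Q\to S$. It shows that $R$ is regular and $d\leq i-1$.

Conversely, let $R$ be regular. Then $\Ext^i_R(k,-)=0$ for $i>d$. Every finite normal extension of $R$ is a reflexive $R$-module. It therefore has depth at least $\min\{2,d\}$, and projective dimension at most $\max\{0,d-2\}$. Since $R^+$ is the directed union of these extensions, $\Tor_i^R(R^+,k)=0$ for $i\geq\max\{1,d-1\}$.
\end{proof}

\subsection{A stronger statement when $R$ is normal}
Here we prove Main Theorem C, which gives a second proof of Theorem \ref{thm:char0}(a) for excellent normal rings. We again adjoin a root of a polynomial whose coefficients generate a given ideal, but now we choose the coefficients generically. The description of a vector bundle as the direct image of a line bundle on such a cover goes back to Schwarzenberger \cite{Schwarzenberger}. We need Flenner's local Bertini theorem.

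\begin{theorem}[{\cite[Satz 4.1]{Flenner}}]
\label{thm:flenner}
Let $A$ be an excellent local ring containing $\Q$, and let $a_1,\dots,a_n$ lie in its maximal ideal. For $\lambda$ in a nonempty Zariski open subset of $\Q^n$, we have $\sum_j\lambda_ja_j\notin\q^{(2)}$ for every prime $\q$ that does not contain $(a_1,\dots,a_n)$.
\end{theorem}

\begin{lemma}
\label{lem:syzygy}
Let $(R,\m)$ be an excellent normal local domain containing $\Q$, and let $\fa=(x_0,\dots,x_r)\subseteq\m$ have height at least two. Then the kernel $\Omega$ of $(x_0,\dots,x_r)\colon R^{r+1}\to R$ is a direct summand of $R^+$.
\end{lemma}
\begin{proof}
Take a general matrix $(\lambda_{aj})\in\mathrm{GL}_{r+1}(\Q)$, and put
\[
y_a=\sum_j\lambda_{aj}x_j,\qquad f=\sum_{a=0}^ry_aX^aY^{r-a}.
\]
Let $U=\Spec R\setminus V(\fa)$, and let $D\subseteq\PP^1_U$ be the zero scheme of $f$. The $y_a$ generate $\fa$, so the projection $\pi\colon D\to U$ is finite and flat of degree $r$.

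Apply Theorem \ref{thm:flenner} to $R[X,Y]_{(\m,X,Y)}$ and the elements $x_jX^aY^{r-a}$. It shows that at each point of $D$, a local equation of $D$ lies outside the square of the maximal ideal of $\PP^1_U$. So $D$ is regular over the regular locus of $U$, and in particular in codimension one. It satisfies $(S_2)$ because it is finite and flat over $U$. Thus $D$ is normal. Its connected components are the schemes $\Spec S_l\setminus V(\fa S_l)$ for certain finite normal extensions $S_1,\dots,S_m$ of $R$. By going down, $\height\fa S_l\geq2$.

The subscheme of $D$ defined by $XY$ is isomorphic to the disjoint union of the subschemes of $U$ defined by $y_0$ and by $y_r$. These are reduced divisors, by Theorem \ref{thm:flenner} applied to $R$. The ideal sheaf of this subscheme of $D$ is therefore $\cO_D(-2)$, and
\[
\Gamma(D,\cO_D(-2))\cong N_1\oplus\cdots\oplus N_m
\]
for reduced divisorial ideals $N_l\subseteq S_l$.

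On the other hand, push the exact sequence
\[
0\to\cO_{\PP^1_U}(-r-2)\xrightarrow{\ f\ }\cO_{\PP^1_U}(-2)\to\cO_D(-2)\to0
\]
forward to $U$. The first two terms have zero direct image. Their first higher direct images are free, with bases $\{X^{-a-1}Y^{a-r-1}\}_{0\leq a\leq r}$ and $\{X^{-1}Y^{-1}\}$. In these bases $f$ acts as $(y_0,\dots,y_r)$. Hence
\[
\pi_*\cO_D(-2)\cong\ker\big((y_0,\dots,y_r)\colon\cO_U^{r+1}\to\cO_U\big).
\]
Since $\Gamma(U,\cO_U)=R$, taking global sections gives $\Omega\cong N_1\oplus\cdots\oplus N_m$.

Finally, embed all the $S_l$ in one finite normal extension $S$. Let $N_l'\subseteq S$ be the intersection of the primes lying over the minimal primes of $N_l$. This ideal is reduced divisorial. For each minimal prime $P$ of $N_l$, the elements of $N_l'$ have positive value under every extension of $v_P$. So the normalized trace $S\to S_l$ retracts $N_l'$ onto $N_l$. Thus $\Omega$ is a summand of $\bigoplus_lN_l'$, which is a summand of $R^+$ by Lemma \ref{lem:cyclic}.
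\end{proof}

\begin{theorem}
\label{thm:summands}
Let $R$ be an excellent normal local domain of positive dimension containing $\Q$. A finitely generated $R$-module $M$ is a direct summand of $R^+$ if and only if it is reflexive.
\end{theorem}
\begin{proof}
A finitely generated summand of $R^+$ is contained in some finite normal extension $S$. It is then a summand of the reflexive module $S$, so it is reflexive.

Now let $M$ be reflexive. Replacing $M$ by $M\oplus\Hom_R(M,R)$, we may assume that its determinant is trivial in the divisor class group. Free modules of finite rank are summands of $R^+$ by Lemma \ref{lem:cyclic}, so we may also assume that $M$ is not free.

Choose an exact sequence $0\to M\to F\to N\to0$ with $F$ free of finite rank and $N$ torsion-free. By Bourbaki's theorem \cite[VII, \S4.9, Theorem 6]{Bourbaki}, there is a free submodule $G\subseteq N$ such that $N/G$ is isomorphic to an ideal $\fa$. The kernel of $F\to\fa$ is isomorphic to $M\oplus G$. As $M$ is not free, $\fa$ is neither zero nor principal. Additivity of determinants shows that the reflexive hull of $\fa$ is principal. After dividing by a generator of this hull, $\fa$ is a proper ideal of height at least two. Lemma \ref{lem:syzygy} shows that $M\oplus G$ is a summand of $R^+$.
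\end{proof}

\begin{corollary}
\label{cor:modules}
Let $(R,\m,k)$ be as in Theorem \ref{thm:summands}, let $M$ be a finitely generated $R$-module, and let $i\geq1$. Then $\Tor_i^R(R^+,M)=0$ if and only if $\pd_RM\leq i+1$.
\end{corollary}
\begin{proof}
Over a normal domain, the reflexive modules are exactly the second syzygies of finitely generated modules. So a second syzygy $\Omega$ of $k$ is a summand of $R^+$. If $\Tor_i^R(R^+,M)=0$, then $\Tor_{i+2}^R(k,M)=\Tor_i^R(\Omega,M)=0$, and hence $\pd_RM\leq i+1$.

Conversely, suppose that $\pd_RM\leq i+1$. Every finite normal extension $S$ is a second syzygy, so $\Tor_i^R(S,M)=0$. Now take the direct limit over $S$.
\end{proof}

\section{Further questions}

For $F$-finite rings, high Frobenius pushforwards generate the bounded derived category $D^b(\operatorname{mod}R)$ \cite{BILMP}. Proposition \ref{prop:twoprimes} yields a counterpart that does not depend on the characteristic. Here \emph{generate} refers to generation as a thick subcategory.

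\begin{proposition}
\label{prop:generation}
Let $R$ be an excellent domain that is local or contains a field. Then $D^b(\operatorname{mod}R)$ is generated by finitely many finite normal extensions of $R$. If $\Q\subseteq R$, it is generated by a single one.
\end{proposition}
\begin{proof}
Let $\mathcal T$ be the thick subcategory generated by all finite normal extensions. We prove by Noetherian induction that $R/\p\in\mathcal T$ for every prime $\p$. By induction and prime filtrations, $\mathcal T$ contains every finitely generated torsion $R/\p$-module.

It also contains a finitely generated faithful $R/\p$-module $V$. If $\p=0$, take the normalization of $R$. Otherwise take $V=S/(P+Q)$ from Proposition \ref{prop:twoprimes}. This lies in $\mathcal T$ by \eqref{eq:resolution} and Lemma \ref{lem:cyclic}, which applies because at most one prime number is a nonunit in $R$. Now $V$ contains a nonzero free $R/\p$-module with torsion quotient, so $R/\p\in\mathcal T$.

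Thus $\mathcal T=D^b(\operatorname{mod}R)$. For an excellent ring this category is generated by one object \cite{IT}, and building that object requires only finitely many extensions. If $\Q\subseteq R$, they are all summands of a finite normal extension containing them.
\end{proof}

Corollary \ref{cor:modules}, on the other hand, is special to characteristic zero. The following example is modelled on the examples of non-rigidity of Frobenius in \cite{DLM}.

\begin{example}
\label{ex:veronese}
Let $k$ be a field of characteristic $p>0$, let $S=k[[x,y,z]]$, and let $R$ be its third Veronese subring. Then $R$ is a Gorenstein isolated singularity, and $S$ is a non-free maximal Cohen--Macaulay $R$-module. Write $(-)^*=\Hom_R(-,R)$. The grading of $S$ by $\mathbb{Z}/3$ gives $S^*\cong S$ and $\Hom_R(S,S)\cong S^{3}$. Since $\Ext^1_R(S,S)$ has finite length and $\Hom_R(S,S)$ has depth three, the depth lemma gives $\Ext^1_R(S,S)=0$.

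Let $F_\bullet$ be a minimal free resolution of $S$ over $R$, and put $M=\coker(F_1^*\to F_2^*)$. The exact sequence
\[
0\to S^*\to F_0^*\to F_1^*\to F_2^*\to M\to0
\]
shows that $\pd_RM=\infty$ and that $\Tor_1^R(S,M)\cong\Ext^1_R(S,S)=0$. As $R^+=S^+$ is flat over $S$ \cite{HH}, we get $\Tor_1^R(R^+,M)=0$.
\end{example}

Now let $R$ be any Noetherian local domain containing $\Q$, and let $M$ be finitely generated. If $\Tor_j^R(R^+,M)=0$ for $j=i,i+1,i+2$, then \eqref{eq:resolution} and Lemma \ref{lem:cyclic} give $\Tor_{i+2}^R(k,M)=0$, so $\pd_RM\leq i+1$. We do not know whether all three vanishings are needed.

\begin{question}
Let $R$ be a Noetherian local domain containing $\Q$, not necessarily normal, and let $M$ be finitely generated. Does the vanishing of $\Tor_i^R(R^+,M)$ for one $i\geq1$ imply that $\pd_RM<\infty$?
\end{question}

In residue characteristic $p$, Theorem \ref{thm:perfectoid} applies to every $R^+$-algebra with nonzero closed fibre. Our argument in characteristic zero uses trace maps, which need not extend to such algebras.

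\begin{question}
Let $(R,\m,k)$ be a Noetherian local domain containing $\Q$, and let $T$ be an $R^+$-algebra with $\m T\neq T$. If $\Tor_i^R(T,k)=0$ for one $i\geq1$, must $R$ be regular?
\end{question}

\end{document}
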